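\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lr}{\mathscr{L}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title{On Composite Coding Beyond Linear Index Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The composite-coding inner bound for index coding is extended to a bound
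expressed by ranks and log-determinants, which contains the rates of all
linear codes. For every $\eps>0$, the new bound gives the symmetric rate
$1/2-\eps$ on a family of $N$-message problems for which composite coding and
all linear codes, over any field and of any block length, give only
$N^{-\Omega(1)}$. The constant $1/2$ is best possible. A Gaussian instance of
the bound outperforms all linear codes already with nine messages.
\end{abstract}

\section{Introduction}

In index coding~\cite{BK}, a sender holds independent uniform messages
$M_j\in[1:2^{nR_j}]$, $j\in[1:N]$, and broadcasts $n$ bits. Receiver $j$ knows
the messages indexed by $\Ac_j\subseteq[1:N]\setminus\{j\}$ and wants $M_j$.
The other messages, indexed by $\Bc_j=[1:N]\setminus(\{j\}\cup\Ac_j)$,
\emph{interfere} at receiver $j$. The capacity region is the closure of the set
of tuples $(R_1,\ldots,R_N)$ at which the probability of error can be made to
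vanish as $n\to\infty$. The \emph{symmetric rate} of a region is the supremum
of the $R$ for which it contains $(R,\ldots,R)$.

Arbabjolfaei, Bandemer, Kim, \c{S}a\c{s}o\u{g}lu, and Wang~\cite{ABKSW}
introduced composite coding and showed that it achieves the capacity region for
$N\le5$. Their inner bound was later enlarged by splitting rates among decoding
choices~\cite{LSAK} and by adding a third layer~\cite{LSK}. Linear codes can
imitate all of these schemes. Inner bounds with arbitrary auxiliary random
variables appear in~\cite{UW,WTP}. The bound in~\cite{WTP} accepts a whole
block code as an auxiliary function, so the difficulty there lies in finding
auxiliaries that give new rates.

Linear codes are themselves not optimal. Lubetzky and Stav~\cite{LS} found
polynomial gaps for scalar codes, and Blasiak, Kleinberg, and
Lubetzky~\cite{BKL} did so for vector codes; see also~\cite{SAD,BC}. In these
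examples the better rate, too, tends to zero as the gap grows. As for small
problems, the smallest one we know on which linear codes fail has 36
messages~\cite{SSA}.

We let the composite indices pass through linear and Gaussian channels before
they are compressed. The resulting inner bound (Theorem~\ref{thm:inner})
contains the composite-coding bound and all linear rates, and it exceeds them
in two ways.
\begin{itemize}
\item It beats all linear codes in sum rate with 9 messages, and in symmetric
rate with 13 (Theorem~\ref{thm:nine}). Mixing fields cannot produce this gain.
\item It gives the symmetric rate $1/2-\eps$ where linear codes give
$N^{-\delta}$, and a constant rate where they give $N^{-1/2+\eps}$
(Theorem~\ref{thm:gap}). To our knowledge, no unbounded gap was known at any
constant rate.
\end{itemize}

Section~\ref{sec:outer} collects the outer bounds we need, and
Section~\ref{sec:linear} compares composite coding with linear coding. The new
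scheme is developed in Sections~\ref{sec:virtual} and~\ref{sec:main}. The
polynomial gain, which takes most of the work, is proved in
Section~\ref{sec:gap}.

\section{Outer Bounds}\label{sec:outer}

For a set function $T_\Jc$, $\Jc\subseteq[1:N]$, consider the conditions
\begin{equation}\label{eq:T}
R_j\le T_{\{j\}\cup\Bc_j}-T_{\Bc_j},\qquad T_{\{j\}\cup\Bc_j}\le1,
\end{equation}
for $j\in[1:N]$. By the polymatroidal outer bound~\cite{BKL,ABKSW}, every
achievable tuple satisfies~\eqref{eq:T} for some monotone submodular $T$ with
$T_\emptyset=0$. More can be said about linear codes.

A \emph{linear code} over a finite field $\FF$ broadcasts $\sum_jV_jm_j$, where
$m_j\in\FF^{k_j}$ and $V_j\in\FF^{n\times k_j}$. Receiver $j$ can decode iff
some matrix $D_j$ satisfies
\begin{equation}\label{eq:lin}
D_jV_j=I,\qquad D_jV_k=0\quad\text{for }k\in\Bc_j.
\end{equation}
Let $\Lr_\FF$ be the closure of the set of rate tuples $(k_1/n,\ldots,k_N/n)$
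of such codes. A \emph{rank function} is a set function
\begin{equation}\label{eq:rank}
T_\Jc=\rank\,[\,V_j:j\in\Jc\,]
\end{equation}
given by matrices $V_j$ over a finite field. The rates of a linear code
satisfy~\eqref{eq:T} with $1/n$ times its rank function.

Given four sets $\Gc_1,\ldots,\Gc_4$, write $t_{12}=T_{\Gc_1\cup\Gc_2}$ and so
on. Every rank function obeys Ingleton's inequality~\cite{Ing},
\begin{equation}\label{eq:ing}
\begin{split}
&t_1+t_2+t_{34}+t_{123}+t_{124}\\
&\qquad\le t_{12}+t_{13}+t_{14}+t_{23}+t_{24}.
\end{split}
\end{equation}
We also use a known product bound~\cite{LS,SAD,BC}.

\begin{lemma}\label{lem:product}
Let $P$ be an $N\times N$ matrix over an extension of $\FF$ with $P_{jj}=1$ and
with $P_{jk}=0$ for $k\in\Ac_j$. Then $\sum_jR_j\le\rank P$ on $\Lr_\FF$.
\end{lemma}

\begin{IEEEproof}
Write $P_{jk}=x_jy_k$ with rows $x_j$ and columns $y_k$ of length $\rank P$.
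By~\eqref{eq:lin}, the blocks $(x_j\otimes D_j)(y_k\otimes V_k)=P_{jk}D_jV_k$
form an identity matrix of order $\sum_jk_j$. This matrix factors through a
space of dimension $n\rank P$.
\end{IEEEproof}

\section{Linear Composite Coding}\label{sec:linear}

Composite coding bins each subtuple $M_\Kc$ into an index $W_\Kc$ of rate
$S_\Kc$ and then bins the indices together. By~\cite[Th.~2]{ABKSW}, it achieves
$(R_1,\ldots,R_N)$ if $\sum_{\Kc\not\subseteq\Ac_j}S_\Kc\le1$ for each $j$ and
there are sets $\Dc_j\ni j$ such that
\begin{equation}\label{eq:cc}
\sum_{k\in\Jc}R_k<
\sum_{\Kc\subseteq\Dc_j\cup\Ac_j:\ \Kc\cap\Jc\ne\emptyset}S_\Kc
\end{equation}
for all nonempty $\Jc\subseteq\Dc_j\setminus\Ac_j$. Call this region
$\Rr_{\rm CC}$. The usual substitution of generic linear maps for random
binning gives the following.

\begin{proposition}\label{prop:cc}
$\Rr_{\rm CC}\subseteq\Lr_\FF$ for every finite field $\FF$.
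\end{proposition}

\begin{IEEEproof}
Give message $j$ length $\lfloor nR_j\rfloor$. Let $W_\Kc$ consist of
$\lfloor nS_\Kc\rfloor$ linear combinations of the symbols of $M_\Kc$, and
broadcast $n$ linear combinations of all index symbols. Take all coefficients
to be distinct indeterminates. Receiver $j$ lacks at most $n$ index symbols, so
it can solve for them. For large $n$, \eqref{eq:cc} is Hall's condition for
matching the symbols of $M_{\Dc_j\setminus\Ac_j}$ to symbols of the $W_\Kc$,
$\Kc\subseteq\Dc_j\cup\Ac_j$, in which they occur. Hence this second linear
system also has full column rank. Over a large finite extension of $\FF$, the
indeterminates can be specialized so that all these ranks are preserved. A code
over an extension is $\FF$-linear with the same rates.
\end{IEEEproof}

The same argument, applied layer by layer, covers the schemes
of~\cite{LSAK,LSK}, whose decoding conditions have the same form. To go beyond
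linear codes we need another operation.

\section{Coding Through a Virtual Channel}\label{sec:virtual}

Let $U=(U_1,\ldots,U_N)$ have independent components, and let $Y$ be the output
of a multiple access channel with input $U$. Put
\begin{equation}\label{eq:mac}
T_\Jc=I(U_\Jc;Y\,|\,U_{\Jc^c})=I(U;Y)-I(U_{\Jc^c};Y).
\end{equation}
The sender can simulate this channel and describe its output by Wyner--Ziv
coding. This step is standard, and closely related bounds are given
in~\cite{UW,WTP}.

\begin{proposition}\label{prop:mac}
If $I(U;Y)<\infty$, then every rate tuple that satisfies~\eqref{eq:T} with the
function~\eqref{eq:mac} lies in the capacity region.
\end{proposition}

\begin{IEEEproof}
Erasing $Y$ independently with probability $1-c$ multiplies $T$ by $c$. Since
the capacity region is closed, we may thus assume that~\eqref{eq:T} is strict
for every receiver with $R_j>0$; the other receivers have nothing to decode.
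Each $I(U_\Jc;Y)$ is the limit of its values under finer and finer
quantizations of the individual variables~\cite{Gray}. So we may also assume
finite alphabets.

Generate i.i.d.\ codewords $u_j^n(m_j)$ for each message. Independently
generate $2^{n\tilde R}$ i.i.d.\ sequences $y^n(l)$, with $\tilde R$ slightly
above $I(U;Y)$, and assign them at random to $2^n$ bins. By the covering
lemma~\cite[Ch.~3]{EK}, with high probability some $y^n(l)$ is jointly typical
with the codewords of the actual messages. The sender broadcasts its bin.

Receiver $j$ looks in that bin for the sequence that is jointly typical with
$u^n_{\Ac_j}$. As in Wyner--Ziv coding~\cite[Ch.~11]{EK}, it succeeds if
$\tilde R-1<I(U_{\Ac_j};Y)$, which we can arrange because
$T_{\{j\}\cup\Bc_j}<1$. It then looks for the $m_j$ whose codeword is jointly
typical with $(y^n(l),u^n_{\Ac_j})$. The wrong codewords are independent of
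this pair. By the packing lemma, it succeeds if
$R_j<I(U_j;Y,U_{\Ac_j})=T_{\{j\}\cup\Bc_j}-T_{\Bc_j}$.
\end{IEEEproof}

\section{Gaussian--Linear Composite Coding}\label{sec:main}

We use two kinds of virtual channels. In the first, $U_j$ is uniform on
$\FF^{k_j}$ and $Y=\sum_jV_jU_j$. Then~\eqref{eq:mac} is $\log|\FF|$ times the
rank function~\eqref{eq:rank}.

In the second, each composite index selects a Gaussian signal. Choose real
positive semidefinite matrices $Q_\Kc$ of a common size, one for each nonempty
$\Kc\subseteq[1:N]$. Let $U_j=(U_{j,\Kc}:\Kc\ni j)$, with all entries
independent and uniform on $[0,1)$, and put
\[
W_\Kc=\sum_{j\in\Kc}U_{j,\Kc}\bmod1,\qquad
Y=Z+\sum_\Kc\xi_\Kc(W_\Kc).
\]
Here $\xi_\Kc$ carries the uniform distribution to $\mathrm N(0,Q_\Kc)$, and
$Z\sim\mathrm N(0,I)$ is independent noise. Given $U_{\Jc^c}$, the indices
$W_\Kc$ with $\Kc\cap\Jc=\emptyset$ are known, and the others are independent
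and uniform. Hence~\eqref{eq:mac} is half of
\begin{equation}\label{eq:logdet}
T_\Jc=\log\det\Bigl(I+\sum_{\Kc:\,\Kc\cap\Jc\ne\emptyset}Q_\Kc\Bigr).
\end{equation}
If the $Q_\Kc$ have orthogonal ranges, this takes the form
$\sum_{\Kc\cap\Jc\ne\emptyset}S_\Kc$ familiar from composite coding. In general
the signals overlap.

Running independent channels in parallel adds their functions $T$, and erasures
scale them. Proposition~\ref{prop:mac} therefore yields the new inner bound.

\begin{theorem}[Gaussian--linear inner bound]\label{thm:inner}
Let $\Rr$ be the set of rate tuples that satisfy~\eqref{eq:T} for some finite
nonnegative combination $T$ of log-determinant functions~\eqref{eq:logdet} and
rank functions~\eqref{eq:rank}, each rank function over a field of its own.
Then $\Rr$ lies in the capacity region.
\end{theorem}

The region $\Rr$ is convex and contains the rates of every linear code. By
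Proposition~\ref{prop:cc}, its closure contains $\Rr_{\rm CC}$, so it is tight
for $N\le5$.

To see what the Gaussian terms add, consider the nine-message problem with
$\Bc_1=\Bc_2=\Bc_3=\emptyset$ and
\begin{equation}\label{eq:nine}
\begin{aligned}
\Bc_4&=\{3\},&\Bc_5&=\{2,3,6\},\\
\Bc_6&=\{1,4,5\},&\Bc_7&=\{1,2,5,6\},\\
\Bc_8&=\{1,3,5\},&\Bc_9&=\{2,4,6\}.
\end{aligned}
\end{equation}
Related problems were used in~\cite{SJ,LSa} to show that the polymatroidal
outer bound is loose. We exploit instead the known fact that Gaussian vectors
can violate Ingleton's inequality; see~\cite{SH}. We also consider the
13-message problem in which each of the messages $1,2,3,4$ is replaced by two
twins. The twins inherit the interference pattern and interfere with each
other.

\begin{theorem}\label{thm:nine}
For the problem~\eqref{eq:nine}, $\Rr$ contains a tuple of sum rate
$3+\log_{98}(64/63)$. Combinations of rank functions alone, and in particular
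linear codes with time sharing among fields, give sum rate at most $3$. For the
13-message problem, the symmetric rate of $\Rr$ exceeds $3/13$, while that of
linear codes with time sharing is at most $3/13$.
\end{theorem}

\begin{IEEEproof}
Let $\Gc_1=\{1,5\}$, $\Gc_2=\{2,6\}$, $\Gc_3=\{3\}$, and $\Gc_4=\{4\}$. By
monotonicity, \eqref{eq:T} implies
\begin{gather*}
R_1\le t_1,\qquad R_2\le t_2,\qquad R_3+R_4\le t_{34},\\
R_5\le t_{123}-t_{23},\qquad R_6\le t_{124}-t_{14},\\
R_7\le1-t_{12},\quad R_8\le1-t_{13},\quad R_9\le1-t_{24}.
\end{gather*}
Adding these gives $\sum_jR_j\le3$ whenever $T$ satisfies~\eqref{eq:ing}.

For achievability, take $Q_{\Gc_i}=v_iv_i^\top$ and all other $Q_\Kc=0$, where
$v_1,v_2=(\sqrt2,\sqrt2,\pm\sqrt3)^\top$, $v_3=(1,0,0)^\top$, and
$v_4=(0,1,0)^\top$. The determinants in~\eqref{eq:logdet} are the principal
minors of
\[
I+(v_i^\top v_k)_{i,k}=
\begin{pmatrix}
8&1&\sqrt2&\sqrt2\\
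1&8&\sqrt2&\sqrt2\\
\sqrt2&\sqrt2&2&0\\
\sqrt2&\sqrt2&0&2
\end{pmatrix}.
\]
The minor is $63$ for the index set $12$, it is $4$ for $34$, it is $14$ for
the other four pairs, and it is $98$ for $123$ and $124$. Let $R^*$ be the
entrywise logarithm to base $98$ of
\[
(8,\ 8,\ 2,\ 2,\ 7,\ 7,\ 14/9,\ 7,\ 7).
\]
Let $T_\Jc$ be~\eqref{eq:logdet} to base $98$ plus
$\sum_{j\in\Jc\cap\{7,8,9\}}R_j^*$; the latter is a combination of rank
functions. Then $R^*$ satisfies~\eqref{eq:T}, and its sum is
$3+\log_{98}(64/63)$.

In the 13-message problem, merging the twins turns a linear code of rate $R$
into one of rates $Rw$ for~\eqref{eq:nine}, where $w=(2,2,2,2,1,1,1,1,1)$. More
generally, merging preserves the sum rate, so $13R\le3$ even with time sharing.
Conversely, if $Rw\in\Rr$ for~\eqref{eq:nine}, then serving each twin half of
the time gives the symmetric rate $R$. It remains to find such an $R>3/13$.

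Each of the following triples is free of internal interference, so its
indicator vector lies in $\Rr$:
\[
\begin{array}{c|cccccc}
\text{triples}&789&159&379&139&145&123\\
&&268&478&248&236&124\\ \hline
12\times\text{weight}&2&1&5&4&11&4
\end{array}
\]
With these weights the eleven vectors sum to $w$. They also span $\mathbb R^9$.
Indeed, if $x$ is orthogonal to all of them, comparing triples with two common
elements gives $x_1=x_2=x_7$ and $x_3=x_4=x_5=x_6=x_8=x_9$, and then $123$ and
$145$ give $x=0$. Hence, for small $\theta>0$, the vector $w-\theta R^*$ is a
positive combination of the eleven vectors. Its total weight is
$(13-\theta\sum_jR_j^*)/3<13/3-\theta$. Thus $w$ is a positive combination of
points of $\Rr$ with total weight below $13/3$.
\end{IEEEproof}

\section{A Polynomial Gain at Constant Rate}\label{sec:gap}

For larger problems the gain can be much larger.

\begin{theorem}\label{thm:gap}
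For every $\eps\in(0,1/2)$ there is a $\delta>0$ such that each of the
following holds for problems with arbitrarily large $N$.
\begin{enumerate}
\item[(a)] The symmetric rate of $\Rr$ is at least $1/2-\eps$, and that of
$\Lr_\FF$ is at most $N^{-\delta}$ for every $\FF$.
\item[(b)] The symmetric rate of $\Rr$ is at least $\delta$, and that of
$\Lr_\FF$ is at most $N^{-1/2+\eps}$ for every $\FF$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:cc}, the upper bounds apply to composite coding. The
constant $1/2$ in (a) is sharp, because a linear code achieves the symmetric
rate $1/2$ whenever any code does~\cite{BKL2}. The gain cannot be more than
polynomial, because time division achieves $1/N$.

For each prime $p$ we construct a problem that has a good linear code in
characteristic $p$ and in no other. We then combine two primes, as
in~\cite{DFZ,LS,BKL}. Throughout, $q$ is a power of $p$, and $\KK$ denotes an
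algebraically closed field of characteristic other than $p$.

\subsection{Gadgets}

Let $H(d,g)$ be the group of block matrices over $\FF_q$ of the form
\[
\begin{pmatrix}I_d&y&z\\0&A&x\\0&0&I_d\end{pmatrix},
\qquad A\in\mathrm{GL}_g(\FF_q).
\]
We call $z$ the \emph{corner}. The product of $(A,x,y,z)$ and $(A',x',y',z')$
is
\begin{equation}\label{eq:mult}
(AA',\ x+Ax',\ y'+yA',\ z+z'+yx').
\end{equation}
The element $[z]=(I,0,0,z)$ is central, and multiplying by it adds $z$ to the
corner.

For a $d'\times d$ matrix $b$ and $t\in[1:L]$, define
$\iota_{b,t}\colon H(d,g)\to H(d',Lg)$ as follows. Divide the $Lg$ middle
coordinates into $L$ blocks. Place $A$, $xb^\top$, and $by$ in block $t$, place
$I$, $0$, and $0$ in the other blocks, and use the corner $bzb^\top$.
By~\eqref{eq:mult}, $\iota_{b,t}$ is a homomorphism. Elements placed in
distinct blocks commute, and their corners add.

For a finite group $\Gamma$ and $f$ in the group algebra $\KK[\Gamma]$, put
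\[
\|f\|=\dim(\KK[\Gamma]f)/|\Gamma|.
\]
This is the rank of the matrix
$(f(\alpha^{-1}\beta))_{\alpha,\beta\in\Gamma}$ divided by $|\Gamma|$. It is
subadditive. It does not change when $f$ is multiplied by a group element or
when $\Gamma$ is embedded in a larger finite group.

Given a homomorphism $\phi\colon\Gamma\to H(d,g)$, write $\kappa(\gamma)$ for
the corner of $\phi(\gamma)$. For a nonempty
$\Sc\subseteq\FF_q\setminus\{0\}$, define an index coding problem whose
messages are indexed by $\Gamma$ and in which
\[
\beta\in\Bc_\alpha\iff\kappa(\alpha^{-1}\beta)\in\Sc I_d.
\]

\begin{lemma}\label{lem:problem}
This problem has a linear code over $\FF_q$ of symmetric rate
$(d/(2d+g))^{|\Sc|}$. If $\FF\subseteq\KK$ and $f\in\KK[\Gamma]$ is supported
on $\{\kappa\in\Sc I_d\}$, then the average of the rates is at most $\|f-1\|$
on $\Lr_\FF$.
\end{lemma}

\begin{IEEEproof}
Suppose that $\Sc=\{a\}$. Let $V_\beta$ be the last block column of
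$\phi(\beta)$. Let $D_\alpha$ be $(0,0,I_d)$ minus $a^{-1}$ times the first
block row of $\phi(\alpha^{-1})$. Then
$D_\alpha V_\beta=I_d-a^{-1}\kappa(\alpha^{-1}\beta)$, so~\eqref{eq:lin} holds.
For general $\Sc$, take Kronecker products of these matrices over $a\in\Sc$.
For the second claim, apply Lemma~\ref{lem:product} to
$P_{\alpha\beta}=(1-f)(\alpha^{-1}\beta)$.
\end{IEEEproof}

We call $(\Gamma,\phi)$ a \emph{$(d,g,\eta)$-gadget} if, for every $\KK$ and
every $a\in\FF_q$, some $f_a\in\KK[\Gamma]$ supported on $\{\kappa=aI_d\}$
satisfies $\|f_a-1\|\le\eta$. We always take $f_0=1$. For
Theorem~\ref{thm:gap}(a) we need $g/d$ small and $\eta$ polynomially small in
$|\Gamma|$. We start from a gadget that amounts to a clique cover.

\begin{example}\label{eg:base}
Let $\ell\ge q$ be prime and $\Gamma=\ZZ_\ell^2$. Assign distinct subgroups
$\Gamma_a$ of order $\ell$ to the nonzero $a\in\FF_q$. Let the row vector
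$h\in\FF_q^\Gamma$ equal $a$ on the nonidentity elements of $\Gamma_a$ and $0$
elsewhere. Let $A=A_\gamma$ be the regular representation, let $e$ be the basis
vector of the identity, and put
\[
\phi(\gamma)=\bigl(A,\ (A-I)e,\ h(A-I),\ h(A-I)e\bigr).
\]
By~\eqref{eq:mult} this is a homomorphism, and $\kappa(\gamma)=h(\gamma)$. The
element $f_a=1-\sum_{\gamma\in\Gamma_a}\gamma$ has $\|f_a-1\|=1/\ell$. Thus we
have a $(1,\ell^2,1/\ell)$-gadget.
\end{example}

\subsection{Reducing $\eta$}

Let $b_1,\ldots,b_L$ be column vectors that span $\FF_q^u$. Their \emph{square
code} is
\[
\Cc=\{(b_t^\top Xb_t)_{t\in[1:L]}:X\in\FF_q^{u\times u}\}.
\]
The next step combines $L$ copies of a gadget through $\Cc$. For $u=1$ it is a
variant of the Frankl--Wilson construction~\cite{FW} that underlies~\cite{LS},
and it multiplies $g/d$ by $L$. Taking $u$ proportional to $L$ is what keeps
the rate constant.

\begin{lemma}\label{lem:amplify}
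Let $(\Gamma,\phi)$ be a $(d,g,\eta)$-gadget, let $0\le s<L$ be an integer, and
put $\eta'=2^L(q\eta)^{s+1}$. There is a homomorphism $\Gamma^L\to H(ud,Lg)$
with the following properties.
\begin{enumerate}
\item[(i)] If $\Cc$ has minimum distance greater than $2s$, it defines a
$(ud,Lg,\eta')$-gadget.
\item[(ii)] If every Hamming ball of radius $s$ contains fewer than $q$ words
of $\Cc$, then for every $\KK$ some $f\in\KK[\Gamma^L]$ with $\|f-1\|\le\eta'$
is supported on elements whose corner is a nonzero multiple of $I_{ud}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
After a change of basis, which preserves $\Cc$, the unit vectors occur among
the $b_t$. Hence $\sum_t\lambda_tb_tb_t^\top=I_u$ for some
$\lambda\in\FF_q^L$, and
\begin{equation}\label{eq:coset}
\sum_tx_tb_tb_t^\top=aI_u\quad\text{for all }x\in a\lambda+\Cc^\perp.
\end{equation}
Map $(\gamma_1,\ldots,\gamma_L)$ to
$\prod_t\iota_{b_t\otimes I_d,\,t}(\phi(\gamma_t))$. This is a homomorphism
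with corner $\sum_tb_tb_t^\top\otimes\kappa(\gamma_t)$.

Since $\KK$ does not have characteristic $p$, there is a nontrivial character
$\psi\colon\FF_q\to\KK^\times$, and the Fourier transform
$\hat\mu(y)=\sum_x\mu(x)\psi(x\cdot y)$ is a bijection on functions
$\mu\colon\FF_q^L\to\KK$. A function $\mu$ is supported on
$a\lambda+\Cc^\perp$ iff
\begin{equation}\label{eq:twist}
\hat\mu(y+c)=\psi(a\lambda\cdot c)\,\hat\mu(y)
\quad\text{for all }y\text{ and }c\in\Cc.
\end{equation}
We choose $\mu$ so that $\hat\mu=1$ on the Hamming ball of radius $s$ about
$0$.

In case (i), fix $a$. Each coset of $\Cc$ meets the ball at most once. So we
can set $\hat\mu=1$ on the ball, extend it by~\eqref{eq:twist}, and set it to
$0$ on the remaining cosets.

In case (ii), each coset $y_0+\Cc$ meets the ball in fewer than $q$ points
$y_0+c$. Choose $v\in\FF_q$ different from $\lambda\cdot c$ for all of them,
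and define on this coset
\[
\hat\mu(y_0+c)=-\sum_{a\ne0}\psi\bigl(a(\lambda\cdot c-v)\bigr).
\]
This equals $1$ whenever $\lambda\cdot c\ne v$. The term indexed by $a$
satisfies~\eqref{eq:twist}, so $\mu$ is supported on
$\bigcup_{a\ne0}(a\lambda+\Cc^\perp)$.

In both cases put
\[
f=\sum_x\mu(x)\,f_{x_1}\otimes\cdots\otimes f_{x_L}.
\]
By~\eqref{eq:coset}, $f$ has the required support. Write $f_a=1+E_a$, so that
$E_0=0$, and expand:
\[
f=\sum_{\Jc\subseteq[1:L]}\ \sum_x\mu(x)\bigotimes_{t\in\Jc}E_{x_t},
\]
with the factor $1$ in the positions outside $\Jc$. If $|\Jc|\le s$, the
marginal of $\mu$ on $\Jc$ has Fourier transform $1$, so it is the unit mass at
$0$. The inner sum is then $1$ for $\Jc=\emptyset$ and $0$ otherwise.

Let $\Ec=\sum_a\KK[\Gamma]E_a$, which has dimension at most $q\eta|\Gamma|$. We
have shown that $f-1$ lies in the sum, over $|\Jc|=s+1$, of the left ideals
with tensor factor $\Ec$ in the positions of $\Jc$ and $\KK[\Gamma]$ elsewhere.
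This sum has dimension at most $\eta'|\Gamma|^L$.
\end{IEEEproof}

Suitable square codes come from algebraic curves, as in multiplicative secret
sharing~\cite{CC}.

\begin{lemma}\label{lem:codes}
Let $r>9$ be a prime power and $q=r^2$. For every $L\ge q$ there are vectors
$b_1,\ldots,b_L$ spanning $\FF_q^u$, with $u\ge L/q$, such that every nonzero
word of their square code has at most $8L/(r-1)$ zeros.
\end{lemma}

\begin{IEEEproof}
By Garcia and Stichtenoth~\cite{GS}, for every $k\ge1$ there is a curve over
$\FF_q$ of genus at most $r^k$ with more than $L_0=(r-1)r^k$ rational points.
Choose $k$ with $L_0\le L<rL_0$, and fix a rational point $O$. By the
Riemann--Roch theorem, the functions with a pole of order at most $2r^k$ at $O$
and no other pole form a space of dimension $u>r^k>L/q$.

List $L_0$ other rational points cyclically to fill $L$ positions, and let
$b_t$ be the vector of values of a basis at the $t$-th point. The $b_t$ span,
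because a nonzero function in the space has at most $2r^k<L_0$ zeros. A nonzero
sum of products of two such functions has at most $4r^k$ zeros, and each point
is listed at most $2L/L_0$ times.
\end{IEEEproof}

\subsection{Reducing $g/d$}

The second step lets $d$ gadgets share their middle coordinates. It rests on
the familiar fact that a symmetric function of $d$ variables agrees on most
inputs with a polynomial of degree about $\sqrt d$. See~\cite{AW,GH} for
related constructions of matrices of low rank.

\begin{lemma}\label{lem:compress}
If a $(1,g,\eta)$-gadget exists, then for all positive integers $d$ and $k$
there is a $(d,\,pkg,\,pd/k^2+p^2kd\eta)$-gadget.
\end{lemma}

\begin{IEEEproof}
Let $(\Gamma,\phi)$ be the given gadget and $L=pk$. The new group is
$\Gamma'=H(d,Lg)\times\Gamma$, and the homomorphism is the first projection.
Let $e_1,\ldots,e_d$ be the unit vectors, and fix $a\ne0$. The central elements
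$z_i=([ae_ie_i^\top],1)$ generate a subgroup $Z\cong\ZZ_p^d$, and
$z=z_1\cdots z_d$ has corner $aI_d$.

We first approximate $z$ by short products. Let $\omega\in\KK$ be a primitive
$p$-th root of unity. Identify $\KK[Z]$ with the algebra of functions of
$c\in\ZZ_p^d$ through $z_i=\omega^{c_i}$. Then $\|\cdot\|$ is the fraction of
points at which a function is nonzero. Moreover,
$z=\prod_{j=1}^{p-1}\omega^{jn_j}$, where $n_j$ counts the coordinates of $c$
equal to $j$.

Put $n_*=\lceil d/p-k/2\rceil$. By Chebyshev's inequality, outside a fraction
$pd/k^2$ of the points we have $0\le n_j-n_*\le k$ for all $j$. There, by the
binomial theorem, $z$ agrees with
\[
F=\prod_{j=1}^{p-1}\Biggl(\omega^{jn_*}\sum_{l=0}^{k}
\binom{n_j-n_*}{l}(\omega^j-1)^l\Biggr).
\]
So $\|F-z\|\le pd/k^2$. By Vandermonde's identity, $\binom{n_j-n_*}{l}$ is an
integer combination of the $\binom{n_j}{l'}$ with $l'\le l$, and
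$\binom{n_j}{l'}$ is a sum of functions of $l'$ coordinates each. Hence $F$ is
a linear combination of products $w_1\cdots w_L$ in which each $w_t$ is a
power, possibly trivial, of a single $z_i$.

Next we cancel the corners of these factors. For $w=z_i^j$ and $t\in[1:L]$, let
$f_{w,t}$ be the image of $f_{-ja}$ under the embedding
$\gamma\mapsto(\iota_{e_i,t}(\phi(\gamma)),\gamma)$ of $\Gamma$ in $\Gamma'$.
Then $\|f_{w,t}-1\|\le\eta$, and $wf_{w,t}$ is supported on corner $0$. Obtain
$F'$ from $F$ by replacing each product $w_1\cdots w_L$ with
\[
w_1\cdots w_L\,f_{w_1,1}\cdots f_{w_L,L}.
\]
The last $L$ factors use distinct blocks, so $F'$ is supported on corner $0$.
By telescoping, $F'-F$ lies in the left ideal generated by the at most $pdL$
elements $f_{w,t}-1$. Thus $\|F'-F\|\le p^2kd\eta$.

The element $z^{-1}F'$ is supported on corner $-aI_d$ and satisfies
$\|z^{-1}F'-1\|\le pd/k^2+p^2kd\eta$. Since $a\ne0$ was arbitrary, the lemma
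follows.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:gap}}

(a) Fix $p$, a power $r\ge25$ of $p$, and $q=r^2$. Start from
Example~\ref{eg:base} with $\ell\ge2^8q$. Apply Lemma~\ref{lem:amplify}(i) with
$u=1$, the repetition code of length $m$, and $s=\lfloor m/4\rfloor$. This
gives a $(1,m\ell^2,2^{-m})$-gadget. Lemma~\ref{lem:compress} with $d=m^5$ and
$k=m^3$ then gives a $(d,g,\eta)$-gadget with
\[
g/d=p\ell^2/m,\qquad\eta=p/m+p^2m^82^{-m}.
\]
Fix $m$ so large that $g/d\le\eps/q$ and $\eta\le2^{-8}/q$, and call the group
of this gadget $\Gamma_{(p)}$.

Now let $L$ be large. Apply Lemma~\ref{lem:amplify}(i) again, with
$s=\lfloor L/4\rfloor$ and the vectors of Lemma~\ref{lem:codes}, whose square
code has distance at least $2L/3$. We obtain a $(ud,Lg,2^{-L})$-gadget with
$Lg/(ud)\le\eps$. Lemma~\ref{lem:problem} with $\Sc=\{1\}$ turns it into a
problem $\Pi_p$ with $|\Gamma_{(p)}|^L$ messages. It has a linear code over
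$\FF_q$ of symmetric rate at least $1/(2+\eps)\ge1/2-\eps$. In every other
characteristic, the average rate of a linear code is at most $2^{-L}$.

Put $\Pi_2$ and $\Pi_3$ together, and let every receiver know all messages of
the other part. Let $T$ be the sum of the normalized rank functions of the two
good codes. Each set $\{j\}\cup\Bc_j$ lies within one part, so~\eqref{eq:T}
holds with all $R_j=1/2-\eps$. A linear code over $\FF$, on the other hand,
restricts to a linear code for each part, and at least one of $2$ and $3$
differs from the characteristic of $\FF$. Its symmetric rate is therefore at
most $2^{-L}\le N^{-\delta}$, for any
$\delta\le1/\log_2(|\Gamma_{(2)}|+|\Gamma_{(3)}|)$.

(b) Fix an integer $m\ge2/\eps$. For $p=2,3$, take a power $r>8m^2$ of $p$ and
$q=r^2$. Two distinct words of the square code in Lemma~\ref{lem:codes} then
agree in at most $L/m^2$ positions. Let $s=\lfloor(1-2/m)L\rfloor$. If a ball
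of radius $s$ contained $m$ codewords, the sets on which they agree with its
center would cover at least $2L-\binom m2L/m^2>L$ positions. So every such ball
contains fewer than $m\le q$ codewords.

Choose one prime $\ell\ge(2q)^m$ for both values of $q$, and apply
Lemma~\ref{lem:amplify}(ii) to Example~\ref{eg:base}. Lemma~\ref{lem:problem}
with $\Sc=\FF_q\setminus\{0\}$ gives a problem with $\ell^{2L}$ messages. Over
$\FF_q$ its symmetric rate is at least $(2+q\ell^2)^{-q}$, which does not
depend on $L$. In every other characteristic, the average rate is at most
\[
2^L(q/\ell)^{(1-2/m)L}\le\ell^{-(1-3/m)L}.
\]
Combine the two problems as in (a). Then $N=2\ell^{2L}$, and the last bound is
$(N/2)^{-1/2+3/(2m)}\le N^{-1/2+\eps}$ for large $L$. Taking $\delta$ small
enough for both parts completes the proof.\hfill$\blacksquare$

\smallskip
Time sharing among fields does not close the gap. If we combine the problems
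$\Pi_p$ of (a) for $k$ primes, then $\Rr$ still gives $1/2-\eps$. For a linear
code over any field, the mean over the $k$ parts of their average rates is at
most $1/k+2^{-L}$, and this constraint survives time sharing.

\section{Concluding Remarks}

Passing the composite indices through linear and Gaussian channels gives an
inner bound that contains composite coding and all linear codes. It is strictly
larger with nine messages, and polynomially larger at rates as close to $1/2$
as one wishes.

We do not claim that $\Rr$ is the capacity region. We also have no bound on the
sizes of the matrices in Theorem~\ref{thm:inner}, so that, unlike
$\Rr_{\rm CC}$, it is not given by finitely many linear programs. A bound that
is always tight could not be given in that way by any algorithm, since
Chen~\cite{Chen} has shown that it is undecidable whether the symmetric
capacity exceeds $1/K$ for a given integer $K$.

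Three questions remain open here: whether the exponent $1/2$ in
Theorem~\ref{thm:gap}(b) can be raised to $1$, whether the Gaussian terms alone
can give an unbounded gain over linear codes, and whether linear codes suffice
for six, seven, or eight messages.

\end{document}
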